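\documentclass[11pt]{article}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage[ruled, lined]{algorithm2e}
\usepackage[sort&compress,numbers]{natbib}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand*\diff{\mathop{}\!\mathrm{d}}
\newcommand{\tlambda}{\tilde{\lambda}}
\newcommand{\tm}{\tilde{m}}
\newcommand{\tn}{\tilde{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cost}{\mathrm{Cost}}
\newcommand{\Opt}{\mathrm{Opt}}
\newcommand{\CR}{\mathrm{CR}}
\newcommand{\BCS}{\mathrm{BCS}}
\newcommand{\Win}{\mathrm{Win}}
\newcommand{\Base}{\mathrm{Base}}

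\begin{document}

\title{The Optimal Price of Consistency in Online Capacity Scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A data center that scales its capacity online has to weigh flow-time, switching cost and power consumption against each other, with weights $\omega$, $\beta$ and $\theta$. Given an unreliable prediction of the workload, the algorithm of Rutten and Mukherjee is $(1+\eps)$-competitive when the prediction is exact and $\mathcal{O}(\eps^{-7/2})$-competitive in general. Their lower bound is $1/(4\eps)$, for one choice of weights. We close this gap up to an additive constant. For all weights and all $\eps>0$, the best possible worst-case ratio lies between $\Gamma/\eps$ and $\Gamma/\eps+11$, where
\[
\Gamma=\frac{\omega\beta}{(\sqrt{2\omega\beta}+\theta)(\sqrt{2\omega\beta}+2\theta)}.
\]
A simpler algorithm is $(5+5/\eps)$-competitive and has the same dependence on the prediction error as theirs. Both algorithms use the time horizon, which the model provides. If the horizon is unknown, we prove that the optimal ratio becomes $\Theta(\eps^{-2})$, and we attain it for arbitrary online advice.
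\end{abstract}

\section{Introduction.}

\subsection{Background and motivation.}
Idle servers waste energy, but activating a server is expensive, and running too few servers makes tasks wait. A forecast of the demand helps to resolve this conflict, provided that a wrong forecast cannot do too much harm. One therefore asks for two guarantees at once. An algorithm should be \emph{$(1+\eps)$-consistent}, that is, within a factor $1+\eps$ of the offline optimum when the forecast is exact. It should also be \emph{$R$-competitive}, that is, within a factor $R$ whatever the forecast. The smallest $R$ compatible with a given $\eps$, which we denote by $R^*(\eps)$, is the price of consistency.

Rutten and Mukherjee~\cite{RM} raised this question in a continuous-time model in which work may wait in a buffer. Let $\eta$ be the normalized mean absolute error of the prediction and let $K=\sqrt{2\omega\beta}+\theta$. Their main result \cite[Theorem 4.11 and Corollary 4.12]{RM} states that their Adaptive Balanced Capacity Scaling (ABCS) algorithm has competitive ratio
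\begin{equation}\label{eq:old}
\CR(\eta)\le\min\left((1+\eps)(1+K\eta),\ \mathcal{O}(\eps^{-7/2})\right).
\end{equation}
They also show that $R^*(\eps)\ge 1/(4\eps)$ when $\theta=0$ \cite[Proposition 4.16]{RM}, and they leave the gap as an open problem. We are not aware of any later improvement of either bound.

\subsection{Our contributions.}
We keep the model and the error measure of~\cite{RM} and prove three results.

\medskip\noindent
\textbf{(1) A linear trade-off with the same error dependence.}
The Deferred Capacity Scaling (DCS) algorithm satisfies
\[
\CR(\eta)\le\min\left((1+\eps)(1+K\eta),\ 5+5/\eps\right)
\]
for every $\eps>0$ (Theorem~\ref{th:dcs}). The first term is the same as in~\eqref{eq:old}, and the exponent in the second drops from $7/2$ to the optimal value~$1$.

\medskip\noindent
\textbf{(2) The optimal trade-off for all weights.}
Our main result (Corollary~\ref{cor:main}) is that
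\begin{equation}\label{eq:main}
\frac{\Gamma}{\eps}\le R^*(\eps)\le\frac{\Gamma}{\eps}+11,
\qquad\text{where}\quad
\Gamma=\frac{\omega\beta}{(\sqrt{2\omega\beta}+\theta)(\sqrt{2\omega\beta}+2\theta)},
\end{equation}
for all $\omega,\beta,\eps>0$ and $\theta\ge0$. The upper bound is achieved by the deterministic Ramped Capacity Scaling (RCS) algorithm, and the lower bound also holds for randomized algorithms. At $\theta=0$ we have $\Gamma=1/2$, which doubles the earlier lower bound.

\medskip\noindent
\textbf{(3) Unknown horizon and arbitrary advice.}
The analysis of ABCS holds at every point in time and for any source of advised server counts. We show that guarantees of this stronger kind have a strictly higher price. They force $R=\Omega(\eps^{-2})$ for every fixed choice of weights (Proposition~\ref{prop:anytime}). The Budgeted Advice Following (BAF) algorithm attains $R=\mathcal{O}(\eps^{-2})$ (Theorem~\ref{th:baf}). Thus the exponent $7/2$ is replaced by the optimal one in this setting too.

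\subsection{Related works.}
Competitive capacity scaling goes back to Lin et al.~\cite{Lin}. Lu et al.~\cite{Lu} relate it to ski rental when tasks cannot wait, and Albers and Quedenfeld~\cite{AQ} settle the model of~\cite{Lin} with integer server counts. None of these models carries a backlog over time. From~\cite{RM} we take, besides the model, the Balanced Capacity Scaling (BCS) algorithm and its potential function, and the rule by which their Adapt to the Prediction (AP) algorithm serves unpredicted work. Our lower bounds refine their construction, in which a constant predicted workload stops early.

The study of online algorithms with unreliable predictions was started by Mahdian et al.~\cite{Mahdian} and by Lykouris and Vassilvitskii~\cite{LV}. The work closest in method to ours is by Balkanski et al.~\cite{BPSW}, on speed scaling without switching costs. Their algorithm ignores the prediction until the optimal cost of the observed input reaches a fixed fraction of the predicted optimum. DCS adapts this idea, adding a test that is repeated over time to preserve the factor $1+K\eta$. Azar et al.~\cite{APT} similarly tie the spending on a predicted solution to the cost incurred online. The ramps of RCS are a fractional version of the random thresholds used in online bidding; see Degryse et al.~\cite{DSDA} for bidding with predictions. The constant $\Gamma$ comes from combining these thresholds with two structural properties of optimal schedules, Lemmas~\ref{lem:peak} and~\ref{lem:slice}.

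For black-box advice, Blum and Burch~\cite{BB} combine algorithms for metrical task systems by exponential weights, at an additive loss that grows with the diameter. BAF also uses an exponential weight. Christianson et al.~\cite{CHW} study convex function chasing, and Rutten et al.~\cite{RCMW} obtain $(1+\eps)$-consistency with competitiveness $\mathcal{O}(\eps^{-2})$ for convex costs on the line. In these problems the operating cost depends only on the current decision, so the results do not cover a queue.

\subsection{Notation and organization.}
We write $[x]^+=\max(x,0)$, $\|f\|=\int_0^T|f|$ and $f_{\le t}=f\one_{[0,t]}$. Time integrals without limits are over $[0,T]$, functions vanish at negative times, and statements about derivatives hold almost everywhere. Section~\ref{sec:model} gives the model and Section~\ref{sec:prelim} the definitions and basic tools. Section~\ref{sec:results} presents the algorithms and results, Section~\ref{sec:proofs} proves the upper bounds, and Section~\ref{sec:conclusion} concludes. The lower bounds and the supporting lemmas are proved in the appendix.

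\section{Model description.}\label{sec:model}

Fix weights $\omega,\beta>0$ and $\theta\ge0$, and a horizon $T>0$. A \emph{load} is a non-negative integrable function on $[0,T]$. A \emph{schedule} is a left-continuous function $m:[0,T]\to\mathbb{R}_+$ of bounded variation with $m(0)=0$, where $m(t)$ is the number of active servers. Let $V^+(m,t)$ and $V^-(m,t)$ be its upward and downward variation on $[0,t]$. The \emph{queue} and the \emph{cost} of $m$ on a load $f$ are
\begin{equation}\label{eq:model}
q(t)=\max_{0\le s\le t}\int_s^t(f-m),\qquad
\Cost^f(m,t)=\omega\int_0^tq+\beta V^+(m,t)+\theta\int_0^tm .
\end{equation}
The three terms are the flow-time, the switching cost and the power consumption. We omit the argument $t$ when $t=T$. In~\cite{RM}, the switching cost is written as a limit of sums over grids and the queue as the solution of an integral equation.

The queue is absolutely continuous, and $\dot q=f-\mu$ for a \emph{service rate} $\mu$ with $0\le\mu\le m$ and $\mu=m$ on $\{q>0\}$. Two further facts follow directly from~\eqref{eq:model}. First, $q$ is the smallest non-negative absolutely continuous function with $\dot q\ge f-m$. Second, $q$ is a monotone, sublinear and Lipschitz function of the net input $f-m$. By the Lipschitz property and Picard iteration, all feedback equations below have unique solutions.

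We define
\[
\Opt_t(f)=\min_m\Cost^f(m,t),\qquad N(f)=\Opt_T(f),\qquad \Opt=N(\lambda),
\]
where $\lambda$ is the actual load. The minimum is attained \cite[Proposition 2.2]{RM}. The map $t\mapsto\Opt_t(f)$ is non-decreasing and Lipschitz, because a schedule can be restricted, or extended by zero.

As in~\cite{RM}, an algorithm receives the weights, the horizon $T$ and a predicted load $\tlambda$ at time zero. It must choose $m(t)$ knowing $\lambda$ only on $[0,t]$. We use the constants
\[
K=\sqrt{2\omega\beta}+\theta,\qquad
\kappa_1=\frac{\sqrt{2\omega\beta}}{\sqrt{2\omega\beta}+\theta},\qquad
\kappa_2=\frac{\sqrt{2\omega\beta}}{\sqrt{2\omega\beta}+2\theta},\qquad
\Gamma=\frac{\kappa_1\kappa_2}{2}.
\]

\section{Preliminary concepts.}\label{sec:prelim}

The following notions are those of~\cite{RM}.

\begin{definition}
A prediction is $\eta$-accurate if $\|\tlambda-\lambda\|\le\eta\cdot\Opt$. The competitive ratio $\CR(\eta)$ of an algorithm is the least $c$ such that its cost is at most $c\cdot\Opt$ for all $T$, all $\lambda$ and all $\eta$-accurate predictions. The algorithm is $(1+\eps)$-consistent if $\CR(0)\le1+\eps$. It is $R$-competitive if its cost is at most $R\cdot\Opt$ for all instances and all predictions. For fixed weights, $R^*(\eps)$ is the infimum of the $R$ for which some algorithm has both properties.
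\end{definition}

Measuring time in units of $\sqrt{\beta/\omega}$ and cost in units of $\beta$ changes the weights to $(1,1,\theta/\sqrt{\omega\beta})$. It does not change $K\eta$, $\kappa_1$, $\kappa_2$ or any ratio of costs. \emph{All algorithms, lemmas and proofs below are therefore written for $\omega=\beta=1$.} Then $K=\sqrt2+\theta$, $\kappa_1=\sqrt2/K$ and $\kappa_2=1/(1+\sqrt2\theta)$.

A unit of work is either served or waits until $T$. The resulting \emph{unavoidable cost} $\ell$, and the \emph{window rule} $\Win$ that forms the online part of AP, are
\[
\ell(f)=\int\min(\theta,T-t)f(t)\diff t,\qquad
\Win(f)(t)=\frac1{\sqrt2}\int_{t-\sqrt2}^tf .
\]

\begin{lemma}\label{lem:basic}
The following hold for all loads and schedules.
\begin{enumerate}[{\normalfont (i)}]
\item If $f\le f_1+f_2$, then $\Cost^f(m_1+m_2)\le\Cost^{f_1}(m_1)+\Cost^{f_2}(m_2)$. The functional $N$ is monotone, positively homogeneous and subadditive. Both inequalities extend from sums to integrals over a parameter.
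\item The flow-time plus the power consumption of any schedule on $f$ is at least $\ell(f)$.
\item $\Cost^f(\Win(f))\le K\|f\|$. In particular, $t\mapsto N(f_{\le t})$ is continuous.
\item $0\le N(f)-\ell(f)\le\kappa_1N(f)$.
\end{enumerate}
\end{lemma}

The next lemma extends the analysis of BCS in~\cite{RM} to systems that run additional servers.

\begin{lemma}\label{lem:bcs}
Let $0<\alpha\le2$ and let $q$ be the queue of $m$ on $f$. Suppose that $m\ge b$, where $\dot b=\alpha q-\theta b$ and $b(0)=0$. Then
\[
\int q\le\frac2\alpha N(f),\qquad V^+(b)\le\alpha\int q,\qquad\theta\int b\le\alpha\int q .
\]
\end{lemma}

The case $m=b$, $\alpha=2$ defines the online schedule $\BCS(f)$, which therefore costs at most $5N(f)$. When power is expensive, the window rule is better. We let $\Base(f)=\BCS(f)$ if $\kappa_1\ge4/5$, and $\Base(f)=\Win(f_{\le T-K})$ otherwise.

\begin{lemma}\label{lem:base}
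For every load $f$, we have $\Cost^f(\Base(f))\le\min\left(5N(f),\ \ell(f)+6\kappa_1N(f)\right)$.
\end{lemma}

These three lemmas are proved in Appendix~\ref{app:prelim}.

\section{Main results.}\label{sec:results}

Throughout, $\nu=[\lambda-\tlambda]^+$ is the unpredicted load and $\rho=[\tlambda-\lambda]^+$ is the predicted load that fails to arrive.

\subsection{Deferred Capacity Scaling algorithm.}

The AP algorithm runs an optimal schedule for $\tlambda$ together with $\Win(\nu)$. By time $t$, it has committed itself to a cost of at most
\[
C(t)=N(\tlambda)+K\int_0^t\nu .
\]
At the same time, the value $N(\lambda_{\le t})$ is known and is a lower bound on $\Opt$. Algorithm~\ref{alg:dcs} gives the arriving work to AP only at times when this lower bound justifies the commitment.

\begin{algorithm}[ht]
\DontPrintSemicolon
Let $m^*$ be an optimal schedule for $\tlambda$.\;
Let $E=\{t\in[0,T]:\eps C(t)\le5N(\lambda_{\le t})\}$ and $\tau=\inf(E\cup\{T\})$.\;
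Run $m=m^*\one_{(\tau,T]}+\Win(\nu\one_E)+\Base(\lambda\one_{E^c})$.
\caption{DCS ($\eps$)}\label{alg:dcs}
\end{algorithm}

\begin{theorem}\label{th:dcs}
For every $\eps>0$, the competitive ratio of DCS satisfies
\[
\CR(\eta)\le\min\left((1+\eps)(1+K\eta),\ 5+\frac5\eps\right).
\]
\end{theorem}

The proof is given in Section~\ref{sec:proofdcs}.

\subsection{Ramped Capacity Scaling algorithm.}

Three changes to DCS lead to the optimal constant $\Gamma=\frac12\kappa_1\kappa_2$, one for each factor. First, the predicted schedule is phased in linearly, and the work that it misses goes to a second, much smaller predicted schedule. Second, when a schedule does not receive some work, we also remove the servers planned for that work. The unavoidable cost is then paid only once, which gains the factor $\kappa_1$. Third, a schedule is abandoned once the prediction proves too high. What is lost is then essentially the switching cost of its peak, which is at most a fraction $\kappa_2$ of its total cost.

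To make this precise, we cut schedules in first-come first-served order. Let $m^*$ be a schedule for a load $f$ with service rate $\mu$. Put $F(t)=\int_0^tf$ and $D(t)=\int_0^t\mu$, and let
\[
\sigma(t)=\inf\left(\{u\in[t,T]:D(u)\ge F(t)\}\cup\{T\}\right).
\]
The function $\sigma$ is non-decreasing, with $\sigma(0)=0$ and $\sigma(t)\ge t$. For $s\le t$, the \emph{slice}
\[
m^*[s,t]=m^*\one_{(\sigma(s),\sigma(t)]}
\]
is the part of $m^*$ that handles the work arriving in $(s,t]$. Algorithm~\ref{alg:rcs} measures the predicted and the confirmed progress by the continuous non-decreasing functions
\[
\tn(t)=N(\tlambda_{\le t}),\qquad n(t)=N\big(\min(\lambda,\tlambda)_{\le t}\big).
\]

\begin{algorithm}[ht]
\DontPrintSemicolon
Let $C_0=N(\tlambda)$. If $C_0=0$, run $\Base(\lambda)$ and skip the remaining steps.\;
Let $C_1=C_0/(2r-2)$, $v_1=C_1/r$ and $v_0=(C_0+C_1)/r$.\;
Let $\psi_1(v)=\min(1,rv/C_1)$ and $\psi_0(v)=\min(1,r[v-v_1]^+/C_0)$.\;
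Let $m_0^*$ and $m_1^*$ be optimal schedules for $f_0=\tlambda$ and $f_1=(1-\psi_0(\tn))\tlambda$.\;
For $j=0,1$, let $p_j=\psi_j(n)$ and $\zeta_j=\inf\left(\{t:\tn(t)-n(t)>\gamma C_j\}\cup\{T\}\right)$, and put
\[
g_j=(p_jf_j)_{\le\zeta_j},\qquad m_j=\int_0^{\zeta_j}m_j^*[s,\zeta_j]\diff p_j(s).
\]
Run $m=m_0+m_1+\Base(g)$, where $g=[\lambda-g_0-g_1]^+$.
\caption{RCS ($r,\gamma$)}\label{alg:rcs}
\end{algorithm}

RCS is an online algorithm. Indeed, $\sigma(s)\ge s$ implies that $m_j(t)$ involves only slices with $s<t$, and that it depends on the value of $\zeta_j$ only if $\zeta_j<t$.

\begin{theorem}\label{th:rcs}
Let $\eps>0$, $0\le\gamma\le1$ and $r=4+\kappa_1/(2\eps)$. The competitive ratio of RCS satisfies
\[
\CR(\eta)\le\min\left((1+\eps)\Big(1+\frac{50K\eta}{\gamma}\Big),\ \frac\Gamma\eps+11+\gamma r\right).
\]
For $\gamma=0$, the quotient $\eta/\gamma$ is read as $0$ if $\eta=0$ and as $\infty$ otherwise.
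\end{theorem}

Theorem~\ref{th:rcs} is proved in Section~\ref{sec:proofrcs}. The matching lower bound is proved in Appendix~\ref{app:lower}.

\begin{proposition}\label{prop:lower}
Fix any weights. Every $(1+\eps)$-consistent and $R$-competitive algorithm has $R\ge\Gamma/\eps$. This remains true for randomized algorithms, with costs measured in expectation.
\end{proposition}

Taking $\gamma=0$ in Theorem~\ref{th:rcs} now gives our main result.

\begin{corollary}\label{cor:main}
For all $\omega,\beta,\eps>0$ and $\theta\ge0$, we have $\Gamma/\eps\le R^*(\eps)\le\Gamma/\eps+11$.
\end{corollary}

\begin{remark}
The choice $\gamma=0$ tolerates no overprediction. With $\gamma=1/r$, the additive constant becomes $12$ and the bound is continuous in $\eta$, although its slope is of order $1/\eps$. A fixed $\gamma>0$ keeps the slope bounded as $\eps\to0$ and multiplies the leading term by $1+\gamma/\kappa_2$.
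\end{remark}

\subsection{Budgeted Advice Following algorithm.}

DCS and RCS use $T$ through $N(\lambda_{\le t})$, which includes the future cost of the work seen so far. If the instance may end at any moment, that cost cannot be counted on. Call an algorithm \emph{$R$-competitive at all times} if $\Cost^\lambda(m,t)\le R\cdot\Opt_t(\lambda)$ for every instance, every prediction and every $t\le T$. The next result is proved in Appendix~\ref{app:lower}.

\begin{proposition}\label{prop:anytime}
Fix any weights. If a possibly randomized algorithm is $(1+\eps)$-consistent and $R$-competitive at all times, then $\sqrt R\ge 4\kappa_2/(3\eps)-1$.
\end{proposition}

The worst-case bound for ABCS in~\cite{RM} is obtained by integrating a pointwise inequality, so it holds at all times. No choice of parameters can therefore bring that bound below order $\eps^{-2}$.

Algorithm~\ref{alg:baf} reaches this order. Its advice is an arbitrary schedule $\tm$, revealed online. It first adds a few servers to the advice so that the flow-time stays under control. It then follows the repaired advice as long as a budget $W$ exceeds the waste $P$ of that advice, which consists of deactivations and idle power. The work that is left over goes to a separate pool of servers.

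\begin{algorithm}[ht]
\DontPrintSemicolon
Simulate $M=\tm+b$, where $\dot b=\delta\hat q-\theta b$, $b(0)=0$, and $\hat q$ is the queue of $M$ on $\lambda$.\;
Let $\mu$ be its service rate, $I(t)=\theta\int_0^t(M-\mu)$ and $P(t)=V^-(M,t)+I(t)$.\;
Let $W(t)=\delta^{-2}\Opt_t(\lambda)$ if $\theta\le1/\delta$, and $W(t)=0$ otherwise.\;
Let $x=\exp(-[W-P]^+/M)$, with $x=1$ where $M=0$. Put $m_1=(1-x)M$ and $f=x\mu$.\;
If $\theta\le\delta$, let $m_2=\BCS(f)$. Otherwise let $m_2(t)=\frac1L\int_{t-2L}^{t-L}f$, where $L=\max(1,\delta\theta)$.\;
Run $m=m_1+m_2$.
\caption{BAF ($\delta$)}\label{alg:baf}
\end{algorithm}

\begin{theorem}\label{th:baf}
Let $0<\delta\le1/210$. For all weights, every load $\lambda$, every advice $\tm$ and every $t\le T$, the schedule $m$ of BAF satisfies
\[
\Cost^\lambda(m,t)\le\min\left((1+214\delta)\,\Cost^\lambda(\tm,t),\ \frac4{\delta^2}\,\Opt_t(\lambda)\right).
\]
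\end{theorem}

The proof is given in Section~\ref{sec:proofbaf}; we have not optimized the constants. The schedule of AP costs at most $(1+K\eta)\Opt$ \cite[Theorem 4.7]{RM}. For $\eps\le1$, BAF with this advice and $\delta=\eps/214$ thus has $\CR(\eta)\le(1+\eps)(1+K\eta)$ and is $\mathcal{O}(\eps^{-2})$-competitive at all times. By Proposition~\ref{prop:anytime}, this order is optimal.

\section{Proofs.}\label{sec:proofs}

\subsection{Proof of Theorem \ref{th:dcs}.}\label{sec:proofdcs}

Almost everywhere, $\lambda\le\tlambda\one_{(\tau,T]}+\nu\one_E+\lambda\one_{E^c}$. By Lemma~\ref{lem:basic}(i), it suffices to add up the costs of the three parts of $m$ on these three loads.

If $E$ is empty, the first two parts cost nothing. Otherwise let $t_1=\max E$, which exists since $E$ is closed. Multiplying both $m^*$ and $\tlambda$ by $\one_{(\tau,T]}$ increases none of the terms in~\eqref{eq:model}. With Lemma~\ref{lem:basic}(iii), the first two parts therefore cost at most
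\[
N(\tlambda)+K\|\nu\one_E\|\le C(t_1)\le\min\left(C(T),\ 5\Opt/\eps\right).
\]
If $E^c$ is empty, the third part costs nothing. Otherwise let $t_2=\sup E^c$. By Lemma~\ref{lem:base} and continuity, the third part costs at most
\[
5N(\lambda_{\le t_2})\le\min\left(\eps C(T),\ 5\Opt\right).
\]
Finally, $\tlambda\le\lambda+\rho$ gives $C(T)\le\Opt+K\|\rho\|+K\|\nu\|\le(1+K\eta)\Opt$. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{th:rcs}.}\label{sec:proofrcs}

The proof rests on two properties of optimal schedules, which are established in Appendix~\ref{app:structure}.

\begin{lemma}\label{lem:peak}
If $m^*$ is optimal for $f$, then $\sup m^*\le\kappa_2N(f)$.
\end{lemma}

\begin{lemma}\label{lem:slice}
If $m^*$ is optimal for $f$ and $0\le s\le t\le T$, then the cost of $m^*[s,t]$ on the load $f\one_{(s,t]}$ is at most
\[
\min\left(N(f),\ N(f_{\le t})+\kappa_2N(f)\right)-\ell(f_{\le s}).
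\]
\end{lemma}

\paragraph{Decomposition of the prediction.}
The function $\psi_1$ rises linearly from $0$ to $1$ on $[0,v_1]$, and $\psi_0$ does so on $[v_1,v_0]$. In particular, $\psi_0\psi_1=\psi_0$. With $f_2=(1-\psi_1(\tn))\tlambda$, we obtain
\begin{equation}\label{eq:partition}
\tlambda=\psi_0(\tn)f_0+\psi_1(\tn)f_1+f_2,\qquad C_0\psi_0(v)+C_1\psi_1(v)\le rv .
\end{equation}
For $u\ge0$, the set $\{\tn\le u\}$ is a closed interval starting at $0$, so
\begin{equation}\label{eq:level}
N\big(\tlambda\one_{\{\tn\le u\}}\big)\le u .
\end{equation}
The load $f_1$ is the average of $\tlambda\one_{\{\tn\le u\}}$ over $u\in[v_1,v_0]$, and $f_2$ is its average over $u\in[0,v_1]$. Hence
\begin{equation}\label{eq:sizes}
N(f_0)=C_0,\qquad N(f_1)\le\frac{v_0+v_1}2=C_1,\qquad N(f_2)\le\frac{v_1}2 .
\end{equation}
The functions $p_j$ are continuous and non-decreasing, with $p_j(0)=0$ and $p_j\le1$. Thus $g_j=\int_0^{\zeta_j}f_j\one_{(s,\zeta_j]}\diff p_j(s)$, and we may integrate Lemma~\ref{lem:slice} against $\diff p_j(s)$. Its two terms give
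\begin{align}
\Cost^{g_j}(m_j)&\le N(f_j)-\ell(f_j)+\ell(p_jf_j),\label{eq:opt-j}\\
\Cost^{g_j}(m_j)&\le p_j(T)\left(\tn(\zeta_j)+\kappa_2C_j\right).\label{eq:pess-j}
\end{align}
For~\eqref{eq:opt-j} we wrote $N(f_j)-\ell((f_j)_{\le s})$ as the sum of the non-negative terms $N(f_j)-\ell(f_j)$ and $\ell(f_j\one_{(s,T]})$. For~\eqref{eq:pess-j} we used $f_j\le\tlambda$ and~\eqref{eq:sizes}.

\paragraph{The worst-case bound.}
By continuity, $\tn(\zeta_j)\le n(\zeta_j)+\gamma C_j$. Also, $n\le\Opt$. By~\eqref{eq:pess-j} and~\eqref{eq:partition}, the schedules $m_0$ and $m_1$ together cost at most
\[
2\Opt+(\kappa_2+\gamma)\big(C_0p_0(T)+C_1p_1(T)\big)\le\big(2+(\kappa_2+\gamma)r\big)\Opt .
\]
Since $g\le\lambda$, the schedule $\Base(g)$ costs at most $5\Opt$. As $\lambda\le g_0+g_1+g$, the competitive ratio is at most $7+\kappa_2r+\gamma r\le\Gamma/\eps+11+\gamma r$.

\paragraph{The error-dependent bound.}
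Let $\Delta=N(\rho)$. Subadditivity gives $0\le\tn-n\le\Delta$ and $C_0\le\Opt+\Delta$. By~\eqref{eq:partition} and $\lambda\le\tlambda+\nu$, we have $g\le f_2+\xi$, where
\[
\xi=\nu+\sum_{j=0,1}\big(\psi_j(\tn)-\psi_j(n)\big)f_j+\sum_{j:\,\zeta_j<T}f_j .
\]
The factor $\psi_j(\tn)-\psi_j(n)$ is at most $\min(1,r\Delta/C_j)$. It vanishes unless $n<v_j$, in which case $\tn\le v_j+\Delta$. By~\eqref{eq:level}, the value of $N$ on the $j$-th term of the first sum is at most
\[
\min(1,r\Delta/C_j)\,(v_j+\Delta)\le(rv_j/C_j+1)\Delta .
\]
Here $rv_1/C_1=1$ and $rv_0/C_0\le2$. Moreover, $\zeta_j<T$ implies $\Delta>\gamma C_j\ge\gamma N(f_j)$. For $\gamma>0$, we conclude that
\[
N(\xi)\le N(\nu)+(5+2/\gamma)\Delta .
\]
If $\eta=0$, then $\xi=0$ almost everywhere, also for $\gamma=0$.

By Lemma~\ref{lem:base} and $\ell(\xi)\le N(\xi)$, the schedule $\Base(g)$ costs at most $\ell(f_2)+3\kappa_1v_1+7N(\xi)$. We add~\eqref{eq:opt-j} for $j=0,1$. By~\eqref{eq:partition}, we have $\ell(p_0f_0)+\ell(p_1f_1)+\ell(f_2)\le\ell(f_0)$, and Lemma~\ref{lem:basic}(iv) gives $N(f_1)-\ell(f_1)\le\kappa_1C_1$. Therefore,
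\[
\Cost^\lambda(m)\le C_0+\kappa_1(C_1+3v_1)+7N(\xi).
\]
Since $(r+3)(r-4)\le r(r-1)$,
\[
\kappa_1(C_1+3v_1)=\frac{\kappa_1(r+3)}{2r(r-1)}\,C_0\le\frac{\kappa_1}{2(r-4)}\,C_0=\eps C_0 .
\]
This proves the claim for $\eta=0$. For $\gamma>0$, it yields
\[
\Cost^\lambda(m)\le(1+\eps)(\Opt+\Delta)+7N(\nu)+\frac{49}{\gamma}\Delta\le(1+\eps)\Big(\Opt+\frac{50}\gamma\big(\Delta+N(\nu)\big)\Big),
\]
and $\Delta+N(\nu)\le K\|\tlambda-\lambda\|\le K\eta\,\Opt$.

It remains to consider $C_0=0$. Then $\tlambda=0$ almost everywhere and the cost is at most $5\Opt=5N(\nu)$, so both bounds hold. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{th:baf}.}\label{sec:proofbaf}

BAF does not use $T$, so we may take $t=T$. Let $A=\Cost^\lambda(M)$. Since $M\ge\tm$, the queue $\hat q$ is at most the queue of the advice. Lemma~\ref{lem:bcs} with $\alpha=\delta$ then gives
\begin{equation}\label{eq:repair}
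A\le(1+2\delta)\Cost^\lambda(\tm),\qquad\int\hat q\le\frac2\delta\Opt .
\end{equation}
Since $\lambda-\mu$ is the derivative of $\hat q\ge0$, integration by parts shows that
\begin{equation}\label{eq:ellmu}
\ell(\mu)\le\ell(\lambda)\le\Opt .
\end{equation}
Let $J(t)=\theta\int_0^t(1-x)(M-\mu)$, so that $\theta\int m_1=J(T)+\theta\int(1-x)\mu$. We have $\lambda-m\le(\lambda-\mu)+(f-m_2)$, and the net input $\lambda-\mu$ produces the queue $\hat q$. Hence
\begin{equation}\label{eq:split}
\Cost^\lambda(m)\le\int\hat q+\big(V^+(m_1)+J(T)\big)+\theta\int(1-x)\mu+\Cost^f(m_2).
\end{equation}
The second and fourth terms are bounded by the next two lemmas, which are proved in Appendices~\ref{app:follow} and~\ref{app:overflow}.

\begin{lemma}\label{lem:follow}
$V^+(m_1)+J(T)\le\min\left(V^+(M)+I(T),\ W(T)\right)$.
\end{lemma}

\begin{lemma}\label{lem:overflow}
$\Cost^f(m_2)\le\min\left(\theta\|f\|+210\delta A,\ 125\,\Opt/\delta\right)$.
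\end{lemma}

Insert the first bound of each lemma in~\eqref{eq:split}. Because $I(T)+\theta\int(1-x)\mu+\theta\|f\|=\theta\int M$, we find
\[
\Cost^\lambda(m)\le(1+210\delta)A\le(1+210\delta)(1+2\delta)\Cost^\lambda(\tm)\le(1+214\delta)\Cost^\lambda(\tm).
\]

For the worst-case bound, we claim that $\theta\int(1-x)\mu\le2\delta^{-2}\Opt$. The left-hand side vanishes if $\theta=0$ or $\theta>1/\delta$, so assume $0<\theta\le1/\delta$. For $t\le T-1/\theta$ we have $\min(\theta,T-t)\ge\delta^2\theta$. By~\eqref{eq:ellmu}, these times contribute at most $\delta^{-2}\Opt$. The remaining times contribute at most $W(T)=\delta^{-2}\Opt$, because $(1-x)\mu\le m_1\le W(T)$. This proves the claim. Now \eqref{eq:repair}, \eqref{eq:split} and the second bound of each lemma give
\[
\Cost^\lambda(m)\le\Big(\frac2\delta+\frac1{\delta^2}+\frac2{\delta^2}+\frac{125}\delta\Big)\Opt\le\frac4{\delta^2}\Opt .
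\]
\hfill$\blacksquare$

\section{Conclusion.}\label{sec:conclusion}

The price of $(1+\eps)$-consistency in capacity scaling is $\Gamma/\eps$ up to an additive constant when the horizon is known, and of order $\eps^{-2}$ when it is not. Several questions remain. We do not know whether a single algorithm can combine the leading constant $\Gamma$ of RCS with the exact error factor $1+K\eta$ of DCS. We also do not know whether $\mathcal{O}(1/\eps)$ is attainable for arbitrary online advice with a known horizon. Finally, our algorithms evaluate offline optima of the observed load as it arrives, whereas ABCS only integrates a differential equation. It would be useful to obtain the same trade-offs with an equally cheap rule.

\begin{thebibliography}{99}

\bibitem{AQ} Albers, S. and Quedenfeld, J. (2018). Optimal algorithms for right-sizing data centers. arXiv:1807.05112.

\bibitem{APT} Azar, Y., Panigrahi, D., and Touitou, N. (2022). Online graph algorithms with predictions. In \emph{Proceedings of the ACM-SIAM Symposium on Discrete Algorithms}.

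\bibitem{BPSW} Balkanski, E., Perivier, N., Stein, C., and Wei, H.-T. (2023). Energy-efficient scheduling with predictions. In \emph{Advances in Neural Information Processing Systems}. arXiv:2402.17143.

\bibitem{BB} Blum, A. and Burch, C. (2000). On-line learning and the metrical task system problem. \emph{Machine Learning}, 39(1):35--58.

\bibitem{CHW} Christianson, N., Handina, T., and Wierman, A. (2022). Chasing convex bodies and functions with black-box advice. arXiv:2206.11780.

\bibitem{DSDA} Degryse, M., Saakour, I., D\"urr, C., and Angelopoulos, S. (2026). The Pareto frontier of randomized learning-augmented online bidding. arXiv:2605.06106.

\bibitem{Lin} Lin, M., Wierman, A., Andrew, L.~L., and Thereska, E. (2013). Dynamic right-sizing for power-proportional data centers. \emph{IEEE/ACM Transactions on Networking}, 21(5):1378--1391.

\bibitem{Lu} Lu, T., Chen, M., and Andrew, L.~L. (2013). Simple and effective dynamic provisioning for power-proportional data centers. \emph{IEEE Transactions on Parallel and Distributed Systems}, 24(6):1161--1171.

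\bibitem{LV} Lykouris, T. and Vassilvitskii, S. (2018). Competitive caching with machine learned advice. In \emph{International Conference on Machine Learning}, pages 3296--3305.

\bibitem{Mahdian} Mahdian, M., Nazerzadeh, H., and Saberi, A. (2012). Online optimization with uncertain information. \emph{ACM Transactions on Algorithms}, 8(1):1--29.

\bibitem{RCMW} Rutten, D., Christianson, N., Mukherjee, D., and Wierman, A. (2022). Smoothed online optimization with unreliable predictions. arXiv:2202.03519.

\bibitem{RM} Rutten, D. and Mukherjee, D. (2021). Online capacity scaling augmented with unreliable machine learning predictions. arXiv:2101.12160. Journal version: A new approach to capacity scaling augmented with unreliable machine learning predictions, \emph{Mathematics of Operations Research} (2024), doi:10.1287/moor.2023.1364. Statement numbers refer to the arXiv version.

\end{thebibliography}

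\appendix
\section{Proofs.}

\subsection{Proofs of Lemmas \ref{lem:basic}, \ref{lem:bcs} and \ref{lem:base}.}\label{app:prelim}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
(i) Each term of the cost in~\eqref{eq:model} is monotone in $f$ and sublinear in the pair $(f,m)$, also under integration over a parameter. Minimizing over schedules gives the properties of $N$ for finite sums. Together with (iii), they show that $N$ is $K$-Lipschitz in $L^1$. Jensen's inequality then extends the subadditivity of $N$ to integrals.

(ii) Let $y(t)=\min(\theta,T-t)$. Since $f\le m+\dot q$ and $q(0)=y(T)=0$,
\[
\ell(f)\le\int ym-\int\dot yq\le\theta\int m+\int q .
\]

(iii) Under $\Win(f)$, cumulative arrivals minus cumulative capacity equal $\int_0^t[1-(t-s)/\sqrt2]^+f(s)\diff s$. This is non-negative, so it is the queue. The flow-time and the switching cost are thus each at most $\|f\|/\sqrt2$, and the power consumption is at most $\theta\|f\|$.

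(iv) Let $Z$ be the cost of $\Win(f_{\le T-K})$ on $f$. Applying (i) and (iii), with the zero schedule for the work arriving after $T-K$, gives $Z\le\int\min(K,T-t)f(t)\diff t$. As $1-\kappa_1=\theta/K$,
\begin{equation}\label{eq:Z}
(1-\kappa_1)Z\le\ell(f).
\end{equation}
The claim follows because $\ell(f)\le N(f)\le Z$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bcs}]
The last two bounds follow from $b\ge0$ and the equation for $b$. For the first, we use a form of the potential function of~\cite{RM}. Let $m^*$ be a Lipschitz schedule with queue $q^*$, and put
\[
u=[q-q^*]^+,\qquad y=b-m^*,\qquad \Phi=\sqrt{\alpha u^2+y^2}-y+\theta u .
\]
Then $\Phi$ is non-negative and absolutely continuous, and $\Phi(0)=0$. We claim that
\begin{equation}\label{eq:potential}
\dot\Phi+\alpha u\le2[\dot m^*]^++2\theta m^* .
\end{equation}
On $\{u>0\}$ we have $q>0$, so $\dot u\le-y$. Also, $\dot y\ge\alpha u-\theta b-\dot m^*$. With $c=y/\sqrt{\alpha u^2+y^2}\in[-1,1]$,
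\[
\dot\Phi\le-\alpha cu-(1-c)(\alpha u-\theta b-\dot m^*)-\theta y=-\alpha u+(1-c)\dot m^*+\theta(m^*-cb).
\]
This gives~\eqref{eq:potential}, because $c<0$ implies $b<m^*$. On $\{u=0\}$ we have $\Phi=2[-y]^+$. There $\dot\Phi=0$ if $y\ge0$, and $\dot\Phi=-2\dot y\le2\theta m^*+2\dot m^*$ if $y<0$. This proves~\eqref{eq:potential}.

Integration yields $\int q\le\int q^*+\int u\le(2/\alpha)\Cost^f(m^*)$. Finally, the backward moving averages of an optimal schedule are Lipschitz schedules. They have no larger switching cost and converge to it in $L^1$ as the window shrinks, so their costs tend to $N(f)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:base}]
If $\kappa_1\ge4/5$, then Lemma~\ref{lem:bcs} and Lemma~\ref{lem:basic}(iv) bound the cost by
\[
5N(f)\le\ell(f)+(4+\kappa_1)N(f)\le\ell(f)+6\kappa_1N(f).
\]
Otherwise the cost is $Z$, and~\eqref{eq:Z} gives $Z\le5N(f)$ and $Z\le\ell(f)+\kappa_1Z\le\ell(f)+5\kappa_1N(f)$.
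\end{proof}

\subsection{Proofs of Propositions \ref{prop:lower} and \ref{prop:anytime}.}\label{app:lower}

Both proofs use the same family of instances. For $t_0>0$, let $t_1=t_0+\sqrt2$, $T=t_1+\theta$ and $\tlambda=\one_{[0,t_1]}$. Let $m$ and $q$ be the schedule and the queue of the algorithm when $\lambda=\tlambda$, and let $\bar m=\sup m$.

The switching cost is at least $\bar m$. The flow-time during $[t_0,t_1]$ is at least
\[
\int_0^{\sqrt2}\big(q(t_0)+(1-\bar m)s\big)\diff s=\sqrt2\,q(t_0)+1-\bar m .
\]
On $[t_1,T]$ we have $q\ge t_1-\int m$. The flow-time during this interval plus the total power consumption is therefore at least $\theta t_1$. In all, the algorithm pays at least $1+\theta t_1+\sqrt2\,q(t_0)$. The schedule $\one_{(0,t_1]}$ shows that $\Opt\le1+\theta t_1=1/\kappa_2+\theta t_0$. Consistency thus requires
\begin{equation}\label{eq:lower}
\sqrt2\int_0^{t_0}(1-m)\le\sqrt2\,q(t_0)\le\eps\Big(\frac1{\kappa_2}+\theta t_0\Big).
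\end{equation}
For a randomized algorithm, \eqref{eq:lower} and the bounds on $m(t)$ below hold in expectation, which suffices. Note also that necessarily $R\ge1$.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Take $t_0=1/(RK-\theta)$ and fix $t\le t_0$. The load $\one_{[0,t]}$ cannot be distinguished from $\tlambda$ up to time $t$. On this load the algorithm pays at least $m(t)+\theta t$ by Lemma~\ref{lem:basic}(ii), while the optimum is at most $Kt$ by Lemma~\ref{lem:basic}(iii). Hence $m(t)\le t/t_0$, and the left-hand side of~\eqref{eq:lower} is at least $t_0/\sqrt2$. Dividing by $\eps t_0$ gives
\[
\frac1{\sqrt2\,\eps}\le\frac{RK-\theta}{\kappa_2}+\theta\le\frac{RK}{\kappa_2},
\]
that is, $R\ge\kappa_1\kappa_2/(2\eps)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:anytime}]
Take $t_0=\sqrt{2/R}$. The zero schedule shows that $\Opt_t(\tlambda)\le t^2/2$, so $m(t)\le(t/t_0)^2$. The left-hand side of~\eqref{eq:lower} is then at least $2\sqrt2\,t_0/3$. Rearranging gives $\sqrt R\ge4\kappa_2/(3\eps)-\sqrt2\theta\kappa_2$, and $\sqrt2\theta\kappa_2\le1$.
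\end{proof}

\subsection{Proofs of Lemmas \ref{lem:peak} and \ref{lem:slice}.}\label{app:structure}

Let $q^*$ be the queue of $m^*$ on $f$.

\begin{proof}[Proof of Lemma~\ref{lem:peak}]
We show that an optimal schedule keeps each server on for at least $\sqrt2$ units of time. Regard $m^*$ itself as a load. For any schedule $m'$, the identity $f-m'=(f-m^*)+(m^*-m')$ gives $\Cost^f(m')\le\int q^*+\Cost^{m^*}(m')$. By the optimality of $m^*$,
\begin{equation}\label{eq:self}
N(m^*)\ge V^+(m^*)+\theta\int m^* .
\end{equation}

If $H$ is an interval of length $h$, then $N(\one_H)\le1+\theta h$. This inequality is strict when $h<\sqrt2$. Indeed, running $h/\sqrt2$ servers for $\sqrt2$ units of time from the start of $H$, or until $T$, costs at most
\[
\frac h{\sqrt2}+\Big(\frac h{\sqrt2}-\frac{h^2}2\Big)+\theta h=1+\theta h-\Big(1-\frac h{\sqrt2}\Big)^2 .
\]

We now apply the coarea formula to $m^*$, extended by zero outside $[0,T]$. It shows that for almost every $a>0$, the set $S_a=\{m^*>a\}$ is, up to a null set, a disjoint union of $k_a<\infty$ intervals of positive length, and that $\int_0^\infty k_a\diff a\le V^+(m^*)$. Therefore,
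\[
N(m^*)\le\int_0^\infty N(\one_{S_a})\diff a\le\int_0^\infty\big(k_a+\theta|S_a|\big)\diff a\le V^+(m^*)+\theta\int m^* .
\]
By~\eqref{eq:self}, equality holds throughout. For almost every $a$, each of the $k_a$ intervals thus has length at least $\sqrt2$. If $a<\sup m^*$, then $|S_a|>0$ by left-continuity, so $k_a\ge1$. It follows that $\int m^*\ge\sqrt2\sup m^*$, and
\[
N(f)\ge V^+(m^*)+\theta\int m^*\ge(1+\sqrt2\theta)\sup m^* . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:slice}]
Let $\pi$ be the projection of $\mathbb{R}$ onto $[F(s),F(t)]$, and put $q_{s,t}=\pi\circ F-\pi\circ D\ge0$. The derivative of $\pi\circ F$ is $f\one_{(s,t]}$. The derivative of $\pi\circ D$ is at most $m^*[s,t]$, because $F(s)<D(u)<F(t)$ implies $\sigma(s)\le u\le\sigma(t)$. Hence $q_{s,t}$ dominates the queue of the slice on $f\one_{(s,t]}$. The flow-time plus the power consumption of the slice is therefore at most
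\[
c(s,t):=\int q_{s,t}+\theta\int m^*[s,t].
\]
The function $c$ is additive over adjacent intervals, and $c(0,T)+V^+(m^*)=N(f)$. By Lemma~\ref{lem:basic}(ii), $c(0,s)\ge\ell(f_{\le s})$.

Let $V=V^+(m^*,\sigma(t))$. The slice has switching cost at most $V$, so its total cost is at most
\[
c(0,t)+V-\ell(f_{\le s}).
\]
Clearly $c(0,t)+V\le N(f)$, which gives the first bound. For the second, serve $f_{\le t}$ optimally and serve the rest of $f$ by $m^*[t,T]$. The latter has switching cost at most $\sup m^*+V^+(m^*)-V$. Hence
\[
c(0,T)+V^+(m^*)=N(f)\le N(f_{\le t})+c(t,T)+\sup m^*+V^+(m^*)-V .
\]
Thus $c(0,t)+V\le N(f_{\le t})+\sup m^*$, and Lemma~\ref{lem:peak} completes the proof.
\end{proof}

\subsection{Proof of Lemma \ref{lem:follow}.}\label{app:follow}

Let $\Psi=m_1+\min(P,W)$, and abbreviate $V^\pm=V^\pm(M,t)$. Since $M=V^+-V^-$ and $P=V^-+I$, we can view $\Psi$ as a continuous function of the four non-decreasing quantities $(V^+,V^-,I,W)$, defined on the convex set $\{M\ge0\}$. Where $W\le P$, it equals $W$. Where $W>P$ and $M>0$, put $z=(W-P)/M$. Then $\Psi=M(1-e^{-z})+P$, and its four partial derivatives are
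\[
1-(1+z)e^{-z},\qquad ze^{-z},\qquad 1-e^{-z}=1-x,\qquad e^{-z},
\]
respectively. All of them are non-negative. So $\Psi$ does not decrease along any segment on which the four arguments do not decrease; segments that meet $\{M=0\}$ are covered by continuity. Consequently $\Psi$ is a non-decreasing function of time, as is $\min(P,W)$.

Both functions have time derivative at least $\dot J=(1-x)\dot I$ almost everywhere. Where $x<1$, this follows from the chain rule, and where $x=1$, we have $\dot J=0$. The increment of a non-decreasing function is at least the integral of its derivative. Hence $\Psi-J$ and $\min(P,W)-J$ are both non-decreasing. They start at zero and their difference is $m_1$, so
\[
V^+(m_1)\le\Psi(T)-J(T).
\]
Finally, $m_1\le\min(M,[W-P]^+)$ gives $\Psi\le\min(M+P,W)$, and $M+P=V^++I$. \hfill$\blacksquare$

\subsection{Proof of Lemma \ref{lem:overflow}.}\label{app:overflow}

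The second pool receives work when the simulated system serves it, which is later than it arrived. We first bound the effect of such a delay on the optimal cost.

\begin{lemma}\label{lem:delay}
Let $\theta\le\delta\le1$, and let $g$ and $g'$ be loads such that $d(t)=\int_0^t(g-g')\ge0$ for all $t$. Then
\[
N(g')\le\frac{11}\delta N(g)+7\delta\int d .
\]
\end{lemma}

\begin{proof}
Let $q_0$ be the queue of $\BCS(g)$ on $g$. Let $a$ be $\BCS(g)$ plus a small positive constant on $(0,T]$. Then $\dot a\ge-\theta a$ and $\dot q_0\ge g-a$. Define a schedule $m'$, with queue $q'$ on $g'$, by the feedback rule
\[
m'=a+z/\delta,\qquad z=a+\theta u,\qquad u=[q'+d-q_0]^+ .
\]
Where $u>0$, we have $\dot u\le-z/\delta$ if $q'>0$, and $\dot u\le a\le z$ if $q'=0$. In particular, $V^+(u)\le\int a$. Put $X=\int u\one_{\{q'>0\}}$ and $Y=\int u\one_{\{q'=0\}}$, and note that $Y\le\int d$.

Consider the potential $u^2/z$ as a function of $u$ and $a$. Its partial derivative in $u$ lies in $[u/z,2u/z]$. The change in $a$ contributes at most $\theta au^2/z^2\le u/4$ to its time derivative. The potential starts at zero and is non-negative, so
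\[
0\le-X/\delta+2Y+(X+Y)/4,
\]
which gives $X\le3\delta Y$. The three cost terms of $m'$ on $g'$ satisfy
\[
\int q'\le X+\int q_0,\qquad
V^+(m')\le\frac2\delta V^+(a)+\frac\theta\delta\int a,\qquad
\theta\int m'\le\frac{2\theta}\delta\int a+\delta(X+Y).
\]
The terms involving $X$ and $Y$ add up to at most $7\delta\int d$. Now let the added constant tend to zero. By Lemma~\ref{lem:bcs}, $\int q_0\le N(g)$, and in the limit $V^+(a)$ and $\theta\int a$ are each at most $2N(g)$. The claim follows.
\end{proof}

We turn to Lemma~\ref{lem:overflow}. If $A=0$, then $f=0$ and there is nothing to prove, so assume $A>0$.

\paragraph{Reduction to initial segments.}
Let $B(\tau)=\Opt_\tau(\lambda)/\delta+\delta A$. Suppose that $\theta\le1/\delta$. Since $M\le A$ and $P\le A$, we have $x\le\min(1,e^{1-W/A})$ wherever $M>0$. For $v\ge1$, let $\tau_v$ be the last time in $[0,T]$ at which $W\le vA$. Then $B(\tau_v)\le(v+1)\delta A$, and hence
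\begin{equation}\label{eq:layers}
f\le\int_1^\infty\mu_{\le\tau_v}\,e^{1-v}\diff v,\qquad
\int_1^\infty B(\tau_v)\,e^{1-v}\diff v\le3\delta A .
\end{equation}

Next, fix $\tau\le T$. Let $m^*$ be optimal for $\lambda$ on the horizon $\tau$, with queue $q^*$, and let $w^*$ be the amount of work that it serves by time $\tau$. If $\tau\ge\delta$, then $q^*\ge\int_0^{\tau-\delta}\lambda-w^*$ on $[\tau-\delta,\tau]$. Moreover, $\int_0^t\mu\le\int_0^t\lambda$ for all $t$, and $\mu\le A$. It follows that
\begin{equation}\label{eq:volume}
\|\mu_{\le\tau}\|\le w^*+\frac1\delta\int_0^\tau q^*+\delta A .
\end{equation}
For $\tau<\delta$, this inequality follows from $\mu\le A$ alone.

\paragraph{The case $\theta>\delta$.}
As for the window rule, the cost of $m_2$ can be bounded per unit of work. A unit of $f$ that arrives at time $t$ costs at most
\[
\theta+\frac1L+\frac{3L}2\le\theta+\frac{5L}2,
\]
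and it costs only $T-t$ if $T-t\le L$. Since $\delta\le L/\theta\le1/\delta$, its cost is in either case at most $(4/\delta)\min(\theta,T-t)$. By~\eqref{eq:ellmu}, $\Cost^f(m_2)\le4\Opt/\delta$.

For the other bound, it suffices to show that $L\|f\|\le3\delta A$. If $\theta>1/\delta$, then $L\|f\|=\delta\theta\|\mu\|\le\delta A$. Otherwise $L=1$. Since $w^*\le(\theta/\delta)\int_0^\tau m^*$, inequality~\eqref{eq:volume} gives $\|\mu_{\le\tau}\|\le B(\tau)$, and~\eqref{eq:layers} yields $\|f\|\le3\delta A$.

\paragraph{The case $\theta\le\delta$.}
Here $\Cost^f(m_2)\le5N(f)$. Apply Lemma~\ref{lem:delay} with $g=\lambda$ and $g'=\mu$, so that $d=\hat q$. With~\eqref{eq:repair}, this gives
\[
N(f)\le N(\mu)\le(11/\delta+14)\Opt\le25\,\Opt/\delta,
\]
which proves the second bound of Lemma~\ref{lem:overflow}.

For the first, fix $\tau$ and let $w=\min(w^*,\|\mu_{\le\tau}\|)$. Let $g$ and $g'$ be the initial segments of $\lambda$ and $\mu$ that have volume $w$. Then $0\le d\le\hat q$, so $\int d\le A$. The schedule $m^*$, extended by zero after $\tau$, finishes $g$ by time $\tau$, and its queue on $g$ is at most $q^*$. Thus $N(g)\le\Opt_\tau(\lambda)$. By~\eqref{eq:volume}, the remaining load $\mu_{\le\tau}-g'$ has volume at most $B(\tau)$. Lemma~\ref{lem:delay}, Lemma~\ref{lem:basic}(iii) and $K\le3$ now give
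\[
N(\mu_{\le\tau})\le\frac{11}\delta\Opt_\tau(\lambda)+7\delta A+KB(\tau)\le14B(\tau).
\]
By~\eqref{eq:layers}, $N(f)\le42\delta A$, and therefore $\Cost^f(m_2)\le210\delta A$. \hfill$\blacksquare$

\end{document}
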